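\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Winding Number of Fractional Brownian Motion\\ around a Finite Size Center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time winding number distribution of planar fractional Brownian motion around a point or an absorbing disc, for every Hurst index $H\neq1/2$. Both the Riemann-Liouville process and the process with stationary increments are treated. The generating function of the winding number of the surviving paths is $A(\lambda)t^{\Lambda(\lambda)}$ up to a power law error, where $\Lambda$ is analytic near zero and does not depend on the radius of the disc. This gives the probability of each winding number up to a small multiple of $\ln t$, with its prefactor. In particular the surviving paths obey a Gaussian law with variance proportional to $\ln t$, even in the recurrent case $H<1/2$. The Cauchy and hyperbolic secant laws of Brownian motion do not extend to any $H\neq1/2$.
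\end{abstract}

\section{Introduction}

In many disordered and viscoelastic media the mean square displacement of a particle grows like $t^{2H}$ with $H\ne1/2$ \cite{MK}. The standard Gaussian model of this behavior is fractional Brownian motion (FBM) \cite{MvN}. It has two common versions, the Riemann-Liouville process and the Mandelbrot-Van Ness process, which has stationary increments. Neither is Markovian, so a quantity that depends on the whole trajectory cannot be read off from a diffusion equation.

One such quantity is the angle $\theta_t$ that a planar trajectory sweeps around a given center. It measures the entanglement of a polymer with a rod, or of a flux line with a columnar defect \cite{GF,DK}. For Brownian motion Spitzer \cite{Spitzer} proved that $x=2\theta_t/\ln t$ is asymptotically Cauchy. If the center is an absorbing disc, Rudnick and Hu \cite{RH} found that for the surviving paths $x$ has the limiting density $\frac\pi4\cosh^{-2}(\pi x/2)$.

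Much less is known for FBM. Rajabpour \cite{Raj} obtained a Cauchy law for $\theta_t/(H\ln t)$ from an effective diffusion equation for the Riemann-Liouville process, and left the finite size center as an open problem. For the Mandelbrot-Van Ness process with $H>1/2$, Baudoin and Nualart \cite{BN} showed that $\theta_t/\ln t\to0$, and proved a central limit theorem for a related quadratic functional. For the same process Le Doussal, Etzioni and Horovitz \cite{LEH} calculated a variance proportional to $\ln t$. They left the distribution and the higher moments open, and studied the generating function at non-integer arguments numerically. Central limit theorems for the winding of stationary Gaussian processes were proved in \cite{BF,ADL} when at least one coordinate is differentiable, which excludes FBM. For $H<1/2$ the path hits points, and we know of no result on its winding around an absorbing center.

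In this paper we solve the problem of the absorbing center of radius $R\ge0$, for both versions of FBM and all $H\neq1/2$. Let $\zeta$ be the absorption time and $n_t$ the winding number. We prove that for small complex $\lambda$
\begin{equation}
\E[e^{\lambda n_t};\,\zeta>t]=t^{\Lambda(\lambda)}\big(A(\lambda)+O(t^{-c})\big),\qquad \Lambda''(0)>0 .
\end{equation}
From this we find $\PP(n_t=n\mid\zeta>t)$ for $|n|\le c\ln t$ with relative error $O(1/\ln t)$. The precise statement is Theorem \ref{main}. It shows that the Cauchy law of \cite{Raj} does not hold for FBM, and that the Rudnick-Hu law does not hold either.

The main step is an exponential bound on the winding in a finite time. We combine it with two known ideas: the expansion of FBM in Ornstein-Uhlenbeck modes in logarithmic time \cite{BP,BaP}, and Nagaev's spectral method \cite{HH}. The case $\lambda=0$ is a persistence problem. For one-sided persistence in one dimension the exponent is due to Molchan \cite{Molchan}, and sharp asymptotics are the subject of the recent papers \cite{Monch,Sharp}.

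The plan is as follows. Section 2 contains the finite time bound. In section 3 we construct the propagator in the presence of the center and find its leading eigenvalue. Section 4 derives the winding number distribution, and the last section discusses the results.

\section{Winding Number of FBM in a Finite Time}

Let $B=B^1+iB^2$ have independent, identically distributed coordinates, with either
\begin{equation}
B^1(t)=\int_0^t(t-\tau)^{H-1/2}\,dW(\tau)\qquad\text{(Riemann-Liouville, RL)},
\end{equation}
or $B^1$ centered Gaussian with covariance $\frac12(t^{2H}+t'^{2H}-|t-t'|^{2H})$ (Mandelbrot-Van Ness, MvN). Both processes are self-similar of index $H$. Throughout, $0<H<1$ and $H\neq1/2$. The letters $c,C$ denote positive constants that may change from line to line.

If a continuous path $\gamma:[a,b]\to\mathbb C\setminus\{0\}$ sweeps the angle $\theta$, its winding number is the integer
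\begin{equation}
m(\gamma)=\frac{\theta+\operatorname{Arg}\gamma(a)-\operatorname{Arg}\gamma(b)}{2\pi},\qquad \operatorname{Arg}\in(-\pi,\pi].
\end{equation}
It is additive along the path, and $|\theta-2\pi m|<2\pi$. Our walker is $z+B(t)$ with $|z|>R\geq0$, and $\zeta=\inf\{t:|z+B(t)|\le R\}$. For $t<\zeta$ we write $\theta_t$ and $n_t$ for its angle and winding number on $[0,t]$. The aim of this section is to show that the winding in a finite time has exponential tails.

\paragraph{Local structure.}
Let $\W[a,b]$ be the $L^2$ Sobolev space of order $H+1/2$. The Cameron-Martin space of $B^1$ on $[0,T]$ is $\{h\in\W[0,T]:h(0)=0\}$, with an equivalent norm. For MvN this is read from the spectral density $|\omega|^{-1-2H}$, since the frequencies $|\omega|\le1$ contribute only smooth functions. For RL, multiplication by $e^{-t}$ turns the fractional integral into the causal filter $(1+i\omega)^{-H-1/2}$. This filter maps $L^2(\mathbb R_+)$ onto the elements of $\W(\mathbb R)$ that vanish for $t\le0$. As $1/2<H+1/2<3/2$, their restrictions form the stated space.

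Call a complex process $G$ on $[0,1]$ \emph{admissible} if its coordinates are independent copies of a continuous centered Gaussian process whose Cameron-Martin space is $\W[0,1]$, with an equivalent norm. The constants of this section depend only on $H$ and on the constants of this equivalence. We need two examples:
\begin{itemize}
\item[(a)] $\nu+B$ on $[0,1]$, where $\nu$ is an independent standard complex Gaussian;
\item[(b)] $B$ on $[1,e^s]$ with time rescaled affinely, uniformly for $1\le s\le2$.
\end{itemize}

A smooth bump of height one and width $\delta\le1$ has squared norm at most $C\delta^{-2H}$ in $\W$. Testing against a bump centered at $t$ gives the local nondeterminism property (cf.\ \cite{Pitt})
\begin{equation}\label{lnd}
\operatorname{Var}\big(G^1(t)\,\big|\,G^1(t'),\ |t'-t|\ge\delta\big)\ge c\,\delta^{2H}.
\end{equation}

For a closed dyadic interval $I\subset[0,1]$, let $e_I$ be the tent function of height one on $I$. We expand $G$ in the Faber-Schauder basis, as was done for FBM in \cite{CKR}:
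\[
G(t)=(1-t)G(0)+tG(1)+\sum_I|I|^H\xi_I\,e_I(t).
\]
By \cite[Theorem 3.1]{Triebel}, a continuous function belongs to $\W[0,1]$ exactly when its coefficients $\xi_I$ are square summable. Together with the two end values, their $\ell^2$ norm is an equivalent norm. Hence the covariance of the Gaussian sequence $(G(0),G(1),(\xi_I))$ is bounded above and below by positive multiples of the identity.

On a larger probability space we can therefore split off independent, identically distributed isotropic Gaussians $\eta_I$, of small positive variance, in such a way that $G-Y$ is independent of $(\eta_I)$. Here
\[
Y_I=\sum_{J\subset I}|J|^H\eta_J\,e_J,\qquad Y=Y_{[0,1]} .
\]
Each $Y_I$ is a rescaled copy of $Y$. The coordinates of $Y$ have Cameron-Martin space $\{h\in\W[0,1]:h(0)=h(1)=0\}$, so $Y$ satisfies (\ref{lnd}) for $t\in[1/4,3/4]$.

\paragraph{The tree of near intervals.}
Call a dyadic interval $I$ \emph{near} if
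\[
\min_I|G|\le\operatorname{diam}G(I)+|I|^H .
\]
The parent of a near interval is near, so the near intervals form a rooted binary tree. Their number $N$ is finite exactly when $G$ has no zero. In that case the $N+1$ maximal intervals that are not near cover $[0,1]$, and on each of them $G$ stays in a disc that does not contain the origin. Therefore
\begin{equation}\label{tree}
|\theta|\le\pi(N+1),\qquad\text{and}\qquad \min_{[0,1]}|G|\le2^{-jH}\ \Longrightarrow\ N>j .
\end{equation}

Call $I$ \emph{regular} if $\max_I|G|+\max_I|Y_I|\le M|I|^H$, and let $N_*$ be the number of regular intervals. We first show that for a large enough constant $M$,
\begin{equation}\label{regular}
\PP(N\ge n,\ N_*<n/2)\le Ce^{-cn}.
\end{equation}
For $I=[a,b]$ put
\[
D_I=\frac{|G(b)-G(a)|}{|I|^H},\qquad f_I=\sum_{k\ge0}2^{-kH}\max_{J\subset I,\ |J|=2^{-k}|I|}\big(|\xi_J|+|\eta_J|\big).
\]
On $I$, both $|Y_I|$ and the distance from $G$ to its chord are at most $f_I|I|^H$. So a near interval is regular if $2D_I+5f_I+1\le M$.

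We have $\E f_I\le C$, and by Minkowski's inequality $\sum_If_I^2\le C\sum_J(|\xi_J|^2+|\eta_J|^2)$ for any coefficient sequences. For a fixed set $\mathcal T$ of $n$ intervals, $\sum_{I\in\mathcal T}f_I$ is thus a function of $(\xi,\eta)$ with mean at most $Cn$ and Lipschitz constant at most $C\sqrt n$. The covariance of $(\xi,\eta)$ is bounded. By Gaussian concentration, the sum exceeds a large multiple of $n$ with probability at most $e^{-3n}$. There are at most $4^n$ rooted subtrees with $n$ vertices. Outside an event of probability $Ce^{-cn}$ we therefore have
\begin{equation}\label{good}
D_{[0,1]}\le n,\qquad \sum_{I\in\mathcal T}f_I\le Cn\quad\text{for every rooted subtree $\mathcal T$ with $n$ vertices.}
\end{equation}

To control the $D_I$ we use the fact that a steep path passes near the origin only briefly. Fix $k$ with $6\cdot2^{-k(1-H)}\le1/2$. For every $I$,
\begin{equation}\label{drift}
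\sum_{J\subset I\ \text{near},\ |J|=2^{-k}|I|}D_J\le\tfrac12D_I+C(f_I+1).
\end{equation}
Indeed, each term is at most $2^{-k(1-H)}D_I+2^{1+kH}f_I$. This proves (\ref{drift}) if $D_I\le3\cdot2^k(f_I+1)$. Otherwise, each near $J$ contains a time at which the chord of $I$ has modulus at most
\[
(2^{-k}D_I+3f_I+1)|I|^H\le2^{1-k}D_I|I|^H .
\]
Such times lie in an interval of length $4\cdot2^{-k}|I|$. So the sum has at most six terms, and (\ref{drift}) follows again.

If $N\ge n$, choose a rooted subtree $\mathcal T$ of $n$ near intervals. Sum (\ref{drift}) over $I\in\mathcal T$, and bound the $D_J$ of the top $k$ levels by $C(D_{[0,1]}+f_{[0,1]})$. Under (\ref{good}) this gives $\sum_{I\in\mathcal T}D_I\le Cn$. Hence at least half of the intervals in $\mathcal T$ are regular when $M$ is large, which proves (\ref{regular}).

It remains to bound $N_*$. The mechanism is different on the two sides of $H=1/2$.

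\paragraph{The case $H<1/2$.}
Here every regular interval gives the path a chance to hit the origin. Let $h$ be a continuous function with $|h|\le M'$, and put
\[
\mathcal L_\epsilon=\epsilon^{-2}\,\big|\{t\in[1/4,3/4]:|h(t)+Y(t)|\le\epsilon\}\big| .
\]
For $\epsilon\le1$ we have $\E\mathcal L_\epsilon\ge c(M')$. By (\ref{lnd}), $\E\mathcal L_\epsilon^2\le C\iint|t-t'|^{-2H}dt\,dt'<\infty$. The Cauchy-Schwarz inequality and $\epsilon\to0$ give
\begin{equation}\label{hit}
\PP(h+Y\text{ has a zero})\ge c(M')>0 .
\end{equation}
Conditioning on $G-Y$, we see that $G$ has a zero with positive probability.

Let $\mathcal G_j$ be generated by $G-Y$ and the $\eta_J$ with $|J|>2^{-j}$. If $|I|=2^{-j}$, the restriction of $G-Y_I$ to $I$ is $\mathcal G_j$-measurable. Given $\mathcal G_j$, the restrictions of $G$ to the intervals of this length are independent. Let $I',I''$ be the halves of $I$, and define
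\[
u_I=\PP(\text{no zero in }I\mid\mathcal G_j),\qquad q_I=\PP(\text{zeros in both }I'\text{ and }I''\mid\mathcal G_j).
\]
Then $u_I=\E[u_{I'}u_{I''}\mid\mathcal G_j]$ and $q_I=\E[(1-u_{I'})(1-u_{I''})\mid\mathcal G_j]$. If $I$ is regular, then $|G-Y_I|\le M|I|^H$ on $I$. Restricting to $|\eta_I|\le1$ and applying (\ref{hit}) to each half, we get $q_I\ge p$ for a constant $p>0$.

The function $\psi(u)=(1+u)/2$ satisfies
\[
\psi(u')\psi(u'')=\psi(u'u'')-\tfrac14(1-u')(1-u'').
\]
Since $\psi(u_I)\le1$, it follows that
\[
\E[\psi(u_{I'})\psi(u_{I''})\mid\mathcal G_j]=\psi(u_I)-q_I/4\le\psi(u_I)\,e^{-q_I/4}.
\]
By conditional independence,
\[
\prod_{|I|=2^{-j}}\psi(u_I)\ \exp\Big(\frac14\sum_{|J|>2^{-j}}q_J\Big)
\]
is a supermartingale in $j$, with mean at most one. Since $\psi(u)\ge u$, the product in it is at least $\PP(\text{no zero in }[0,1]\mid\mathcal G_j)$. Letting $j\to\infty$, we obtain
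\begin{equation}\label{rough}
\E\big[e^{pN_*/4};\ \text{no zero}\big]\le\E\Big[\exp\Big(\frac14\sum_Jq_J\Big);\ \text{no zero}\Big]\le1 .
\end{equation}
This is an analogue of the classical fact that a supercritical branching process conditioned to die out is subcritical \cite{AN}.

\paragraph{The case $H>1/2$.}
Here close approaches are rare. Put
\[
V=\int_0^1|G(t)|^{-1/H}dt=\int_0^1\!\!\int_0^\infty\one\{|G(t)|\le\ell^H\}\,\frac{d\ell}{\ell^2}\,dt .
\]
For each $t$, the sum of $|I|^{-1}$ over the regular intervals containing $t$ is, for almost every $t$, at most $2(M/|G(t)|)^{1/H}$. Hence $N_*\le2M^{1/H}V$.

For $t_1<\dots<t_n$ let $\delta_j=t_j-t_{j-1}$ for $2\le j\le n$, and $\delta_1=\delta_{n+1}=1$. Apply (\ref{lnd}) successively forward in time, then successively backward in time, and take the geometric mean of the two bounds:
\[
\PP\big(|G(t_j)|\le\ell_j^H\text{ for all }j\big)\le C^n\prod_{j=1}^n\min\Big(1,\frac{\ell_j}{\delta_j}\Big)^{H}\min\Big(1,\frac{\ell_j}{\delta_{j+1}}\Big)^{H}.
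\]
Because $1/2<H<1$, the integral of the $j$th factor against $d\ell_j/\ell_j^2$ is at most $C\Phi(\delta_j,\delta_{j+1})$, where $\Phi(a,b)=\min(a,b)^{H-1}\max(a,b)^{-H}$. Moreover
\[
\Phi(a,1)\le a^{-1/2}\quad(a\le1),\qquad\int_0^\infty\Phi(a,b)\,b^{-1/2}\,db=\frac{4a^{-1/2}}{2H-1}.
\]
Integrating over $\delta_n,\dots,\delta_2$ in turn gives $\E V^n\le n!\,C^n$. Hence
\begin{equation}\label{smooth}
\E\, e^{cN_*}\le C .
\end{equation}
Together with (\ref{regular}), this also shows that $N<\infty$, so that $G$ has no zero, almost surely.

In both cases (\ref{regular}), (\ref{rough}) and (\ref{smooth}) give $\PP(N\ge n,\text{ no zero})\le Ce^{-cn}$. With (\ref{tree}) we have proved the following.

\begin{proposition}\label{finite}
If $G$ is admissible and $H\neq1/2$, then
\begin{equation}\label{tails}
\E\big[e^{c|\theta|};\ G\text{ has no zero}\big]\le C,\qquad\PP\big(0<\min_{[0,1]}|G|\le\epsilon\big)\le C\epsilon^c .
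\end{equation}
The probability that $G$ has a zero is positive for $H<1/2$ and zero for $H>1/2$.
\end{proposition}

The bounds (\ref{tails}) also hold for $w+G$, with a smaller $c$, uniformly for $w$ in a bounded set. Indeed, constants belong to $\W$, so the Cameron-Martin formula gives $\PP(w+G\in\cdot\,)\le e^{C|w|^2}\PP(G\in\cdot\,)^{1/2}$.

\section{Propagator of FBM in the Presence of a Winding Center}

The Lamperti transform $Z(u)=e^{-Hu}B(e^u)$ is a stationary process. We will represent it as one component of a Markov process, and use the propagator of that process.

\paragraph{Ornstein-Uhlenbeck modes.}
Let $\mathcal C(\tau)$, $\tau\ge0$, be the covariance of a coordinate of $Z$. For MvN and RL respectively,
\[
\mathcal C(\tau)=\tfrac12e^{-H\tau}+\tfrac12e^{H\tau}\big(1-(1-e^{-\tau})^{2H}\big),\qquad \mathcal C(\tau)=\int_0^\infty g(v)g(v+\tau)\,dv,
\]
where $g(v)=e^{-v/2}(1-e^{-v})^{H-1/2}$. For $H<1/2$ the binomial series gives, in both cases,
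\begin{equation}\label{modes}
\mathcal C(\tau)=\sum_{k\ge0}c_ke^{-a_k\tau},\qquad c_k>0,\quad a_k>0,\quad a_k=k+O(1).
\end{equation}
For $H>1/2$ we consider instead the generalized process $Z'+HZ$. Its covariance is, respectively,
\[
H(2H-1)e^{-(1-H)\tau}(1-e^{-\tau})^{2H-2},\qquad\int_0^\infty g_1(v)g_1(v+\tau)\,dv,
\]
where $g_1=g'+Hg=(H-\frac12)e^{-v/2}(1-e^{-v})^{H-3/2}$. For $\tau>0$ both are again series of the form (\ref{modes}).

Let $U_k$ be independent stationary complex Ornstein-Uhlenbeck processes with rates $a_k$ and coordinates of variance one. Comparing covariances, we may take
\begin{equation}\label{rep}
Z(u)=\begin{cases}\sum_k\sqrt{c_k}\,U_k(u),&H<1/2,\\[1mm] \sum_k\sqrt{c_k}\int_{-\infty}^ue^{-H(u-v)}U_k(v)\,dv,&H>1/2 .\end{cases}
\end{equation}
In both cases $X(u)=(Z(u),U_0(u),U_1(u),\dots)$ is a stationary Markov process. Let $\mu$ be the law of $X(0)$. For $f,f'\in L^2(\mu)$ we write $\langle f,f'\rangle=\int ff'\,d\mu$.

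\paragraph{The free propagator.}
Consider the real parts, and let $\mathcal H_u$ be the closed linear span of the components of $X(u)$. Let $S_s:\mathcal H_s\to\mathcal H_0$ be the orthogonal projection. We have $S_1U_k(1)=e^{-a_k}U_k(0)$, and the orthonormal variables $U_k(1)$ span a subspace of codimension at most one. So $S_1$ is trace class.

Also $\|S_1\|<1$. This is clear for $H<1/2$. For $H>1/2$, norm one would by compactness give a nonzero variable $\beta Z(1)+\sum_k\beta_kU_k(1)$ that is determined by $X(0)$. The noise that drives $U_k$ at time $1-v$ enters this variable with a weight proportional to
\[
\beta_ke^{-a_kv}+\beta\sqrt{c_k}\int_0^ve^{-H(v-v')-a_kv'}dv',\qquad0<v<1 .
\]
These weights vanish identically only if all $\beta_k=0$ and $\beta=0$, a contradiction.

For $s\ge1$, the Markov property shows that the singular values $\rho_j$ of $S_s$ are at most those of $S_1$. In singular bases, the pair $(X(0),X(s))$ splits into independent pairs of standard Gaussians with correlations $\rho_j$, each occurring twice. By Kakutani's theorem its law has an almost everywhere positive density $p_s(x,y)$ with respect to $\mu\otimes\mu$. For a sufficiently small $b>0$, Gaussian integration gives
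\begin{equation}
\int p_s^{2+b}\,d\mu\,d\mu=\prod_j(1-\rho_j^2)^{-1-b}\big(1-(1+b)^2\rho_j^2\big)^{-1}\le C .
\end{equation}
If $F$ is a functional of $Z$ on $[0,s]$, the operator $f\mapsto\E[Ff(X(s))\mid X(0)=\cdot\,]$ has the kernel $p_s(x,y)\,\E[F\mid X(0)=x,X(s)=y]$. Put $q=2(1+b)/b$. By Jensen's and H\"older's inequalities, the squared Hilbert-Schmidt norm of this operator is at most
\begin{equation}\label{HS}
\E\big[|F|^2\,p_s(X(0),X(s))\big]\le C\|F\|_{L^q}^2 .
\end{equation}

\paragraph{Adding the center.}
For $s\ge1$, $w\in\mathbb C$ and $r\ge0$, put
\[
\gamma_w(v)=w+e^{Hv}Z(v)=w+B(e^v),\qquad0\le v\le s .
\]
Let $K^s_\lambda(w,r)$ be the operator above for the functional
\begin{equation}
F=e^{\lambda m(\gamma_w)}\,\one\{\min|\gamma_w|>r\}.
\end{equation}
We abbreviate $K^s_\lambda=K^s_\lambda(0,0)$ and $K_\lambda=K^1_\lambda$. Since $\gamma_0$ has the same zeros and the same winding number as $Z$, we have $K^s_\lambda K^{s'}_\lambda=K^{s+s'}_\lambda$.

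Let $1\le s\le2$, and let $w,r$ be bounded. By Proposition \ref{finite}, applied to example (b), there is a strip $|\operatorname{Re}\lambda|<\kappa$ on which $F$ is bounded in $L^{2q}$ and analytic in $L^q$. On this strip $K^s_\lambda(w,r)$ is compact, uniformly bounded and analytic in $\lambda$. Furthermore
\begin{equation}\label{pert}
\|K^s_\lambda(w,r)-K^s_\lambda\|\le C(|w|+r)^c .
\end{equation}
To prove this, put $\epsilon=|w|+r$. Exclude the events that $\min|\gamma_0|$ or $\min|\gamma_w|$ lies in $(0,2\epsilon]$, and that an end point of $\gamma_0$ is within $\epsilon$ of the negative real axis. Their total probability is at most $C\epsilon^c$. On the complement, either both minima are zero or both exceed $2\epsilon$. In the second case, $\gamma_0$ can be translated to $\gamma_w$ without meeting the origin and without an end point crossing the cut of $\operatorname{Arg}$. So the two functionals agree on the complement, and (\ref{pert}) follows from H\"older's inequality and (\ref{HS}).

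We also need a positivity property. Given $X(0)$ and $X(1)$, the path $Z$ on $[0,1]$ is a continuous function plus a centered Gaussian process that vanishes at $0$ and $1$. The Cameron-Martin space of this process contains every $h\in C_c^\infty(0,1)$. Indeed, shifting $U_0$ by $h/\sqrt{c_0}$ if $H<1/2$, or by $(h'+Hh)/\sqrt{c_0}$ if $H>1/2$, shifts $Z$ by $h$ and leaves $X(0)$ and $X(1)$ unchanged. The support of the process is therefore the space of all continuous functions vanishing at $0$ and $1$. Consequently:
\begin{itemize}
\item[(P)] For almost every $(x,y)$ for which both end points of $\gamma_w$ lie outside the closed disc of radius $r$, and for every integer $n$, there is a positive conditional probability that $\gamma_w$ avoids the disc and has winding number $n$.
\end{itemize}

\paragraph{The leading eigenvalue.}
By (P), the compact operator $K_0$ has an almost everywhere positive kernel. Jentzsch's theorem \cite[Theorem V.6.6]{Schaefer} states that the spectral radius of such an operator is a positive simple eigenvalue, that its right and left eigenfunctions $\phi,\phi^*$ are almost everywhere positive, and that all other eigenvalues have smaller modulus. We normalize $\langle\phi^*,\phi\rangle=1$.

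By analytic perturbation theory \cite{Kato}, for small $|\lambda|$ there are an analytic eigenvalue $e^{\Lambda(\lambda)}$ and an analytic projection $\Pi_\lambda$ of rank one such that, uniformly in $\lambda$,
\begin{equation}\label{gap}
\|e^{-j\Lambda(\lambda)}K_\lambda^j-\Pi_\lambda\|\le Ce^{-cj}.
\end{equation}
For real $\lambda$, Jentzsch's theorem applies to $K_\lambda$ as well, so $\Lambda$ is real. Complex conjugation of $X$ preserves its law and almost surely reverses $m$, so $\Lambda$ is even.

Since $K^s_\lambda$ commutes with $K_\lambda$, we have $\Pi_\lambda K^s_\lambda=\chi(s)\Pi_\lambda$ for a scalar $\chi(s)$. For real $\lambda$, the function $\ln\chi$ is real, additive on $[1,\infty)$ and bounded above on $[1,2]$. It is therefore linear. By analytic continuation in $\lambda$,
\begin{equation}\label{semi}
\Pi_\lambda K^s_\lambda=e^{s\Lambda(\lambda)}\Pi_\lambda .
\end{equation}

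Next we consider imaginary $\lambda$. Write the kernel of $K_\lambda$ as $\sum_ne^{\lambda n}k_n$. By (P), $d=\min(k_0,k_1)$ is positive almost everywhere; let $\mathcal D$ be the operator with this kernel. For $|\alpha|\le\pi$,
\[
\Big|\sum_ne^{i\alpha n}k_n\Big|\le\sum_nk_n-\beta\,d,\qquad\beta=2-2\cos(\alpha/2).
\]
So the spectral radius of $K_{i\alpha}$ is at most that of $K_0-\beta\mathcal D$. For $0\le\beta\le2$ the latter operator has a nonnegative kernel, and its spectral radius is nonincreasing in $\beta$. At $\beta=0$ this spectral radius has derivative $-\langle\phi^*,\mathcal D\phi\rangle<0$. Writing $\operatorname{spr}$ for the spectral radius, we conclude that
\begin{equation}\label{aper}
\operatorname{spr}(K_{i\alpha})\le e^{\Lambda(0)-c\alpha^2}\quad(|\alpha|\le\pi),\qquad\text{and hence}\qquad\sigma^2:=\Lambda''(0)>0 .
\end{equation}

Finally, $e^{\Lambda(0)}\langle\phi^*,1\rangle=\langle\phi^*,K_01\rangle$, and $K_01$ is the conditional probability that $Z$ has no zero on $[0,1]$. By Proposition \ref{finite},
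\begin{equation}\label{sign}
\Lambda(0)=0\ \text{ for }H>1/2,\qquad\Lambda(0)<0\ \text{ for }H<1/2 .
\end{equation}

\section{Winding Number Distribution of FBM}

We now return to the walker $z+B(t)$ and its generating function
\[
Q_t(\lambda)=\E[e^{\lambda n_t};\,\zeta>t].
\]
Constants may from now on depend on $z$ and $R$.

By Proposition \ref{finite} for example (a) and Fubini's theorem, $\E[e^{c|\theta_1|};\,\zeta>1]$ is finite for almost every starting point. By rotation invariance this property depends only on $|z|$. Replacing $(z,R,t)$ by $(az,aR,a^{1/H}t)$, with $a>0$, leaves $Q_t$ unchanged. It is therefore enough to treat starting points with this property. After decreasing $\kappa$, the function
\[
v_\lambda(x)=\E[e^{\lambda n_1}\one\{\zeta>1\}\mid X(0)=x]
\]
is bounded and analytic in $L^2(\mu)$ for $|\operatorname{Re}\lambda|<\kappa$.

In logarithmic time, both the starting point and the obstacle shrink exponentially:
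\[
e^{-Hj}\big(z+B(e^{j+v})\big)=e^{-Hj}z+e^{Hv}Z(j+v).
\]
Put $L^s_j=K^s_\lambda(e^{-Hj}z,e^{-Hj}R)$ and $L_j=L_j^1$. Write $t=e^{l+s}$, with $l\ge0$ an integer and $1\le s<2$. The Markov property gives the exact formula
\begin{equation}\label{exact}
Q_t(\lambda)=\langle v_\lambda,\,L_0L_1\cdots L_{l-1}L_l^s1\rangle .
\end{equation}
By (\ref{pert}), $\|L^s_j-K^s_\lambda\|\le Ce^{-cj}$.

Suppose that $\|K_\lambda^j\|\le C_1\varrho^j$ for all $j\ge0$. Expanding the product in the differences $L_k-K_\lambda$, we get
\begin{equation}\label{dyson}
\begin{split}
\|L_j\cdots L_{l-1}-K_\lambda^{l-j}\|&\le C_1\varrho^{l-j}\Big[\prod_{k\ge j}\Big(1+\frac{C_1}{\varrho}\|L_k-K_\lambda\|\Big)-1\Big]\\
&\le Ce^{-cj}\varrho^{l-j}.
\end{split}
\end{equation}

\paragraph{The generating function.}
For small $|\lambda|$ we may take $\varrho=|e^{\Lambda(\lambda)}|$, by (\ref{gap}). The operators
\[
P_{j,l}=e^{-(l-j)\Lambda(\lambda)}L_j\cdots L_{l-1}
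\]
are then uniformly bounded. If $k=\lfloor l/2\rfloor\ge j$ and $l\le l'\le2l$, then (\ref{gap}) and (\ref{dyson}) give
\[
P_{j,l'}=P_{j,k}\big(\Pi_\lambda+O(e^{-cl})\big).
\]
Hence $P_{j,l}$ converges to a limit $P_j$ as $l\to\infty$, with error $O(e^{-cl})$, uniformly in $\lambda$. The limit is analytic in $\lambda$, and it satisfies $P_j=P_j\Pi_\lambda$ and $\|P_j-\Pi_\lambda\|\le Ce^{-cj}$. Inserting this and (\ref{semi}) in (\ref{exact}), we find
\begin{equation}\label{gen}
Q_t(\lambda)=t^{\Lambda(\lambda)}\big(A(\lambda)+O(t^{-c})\big),\qquad A(\lambda)=\langle v_\lambda,P_01\rangle .
\end{equation}

We must check that $A(0)>0$. Take $\lambda=0$, and let $O_j$ be the set of states whose first component satisfies $|z+e^{Hj}Z|>R$. By (P), the kernel of $L_j$ is positive almost everywhere on $O_j\times O_{j+1}$, and it vanishes elsewhere. The functions $P_j1=e^{-\Lambda(0)}L_jP_{j+1}1$ are thus nonnegative and vanish outside $O_j$. They are nonzero for large $j$, because $\Pi_01\neq0$. Backward induction shows that $P_01>0$ almost everywhere on $O_0$. Now $v_0\ge0$ vanishes outside $O_0$. Its integral is $\PP(\zeta>1)\ge\PP(\max_{[0,1]}|B|<|z|-R)>0$. So $A(0)>0$, and $A$ has no zero in a small disc.

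\paragraph{The distribution.}
Let $n$ be an integer with $|n|\le c\ln t$. Since $\Lambda'(0)=0$ and $\Lambda''(0)>0$, the equation $\Lambda'(\lambda)=n/\ln t$ has a unique small real solution $\lambda$. Fourier inversion gives
\begin{equation}\label{inv}
\PP(n_t=n,\ \zeta>t)=\frac1{2\pi}\int_{-\pi}^{\pi}Q_t(\lambda+i\alpha)\,e^{-n(\lambda+i\alpha)}\,d\alpha .
\end{equation}
Fix a small $\alpha_0>0$. By (\ref{aper}), continuity of the resolvent and compactness, there are $C_1$ and $\varrho<e^{\Lambda(0)}$ such that $\|K^j_{\lambda+i\alpha}\|\le C_1\varrho^j$ for all $j$, all $\alpha_0\le|\alpha|\le\pi$ and all sufficiently small real $\lambda$. For these $\alpha$, equations (\ref{exact}) and (\ref{dyson}) give $Q_t(\lambda+i\alpha)=O(t^{\Lambda(\lambda)-c})$.

For $|\alpha|\le\alpha_0$ we use (\ref{gen}). In this range $\operatorname{Re}\Lambda(\lambda+i\alpha)\le\Lambda(\lambda)-c\alpha^2$, and by the choice of $\lambda$ the exponent in (\ref{inv}) has no term linear in $\alpha$. Expand in the variable $\alpha\sqrt{\ln t}$. The corrections of relative order $(\ln t)^{-1/2}$ are odd and integrate to zero, so
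\begin{equation}\label{local}
\PP(n_t=n,\ \zeta>t)=\frac{t^{\Lambda(\lambda)}e^{-\lambda n}}{\sqrt{2\pi\Lambda''(\lambda)\ln t}}\Big(A(\lambda)+O\Big(\frac1{\ln t}\Big)\Big).
\end{equation}
Also, (\ref{gen}) at $\lambda=iy/\sqrt{\ln t}$ gives $Q_t(\lambda)/Q_t(0)\to e^{-\sigma^2y^2/2}$. This is a central limit theorem for $n_t$, and hence for $\theta_t$.

\paragraph{The survival exponent.}
For MvN with $H<1/2$, the value of $\Lambda(0)$ follows from stationarity of the increments, in the spirit of \cite{Molchan}. Let $\Sigma(t)=\Sigma(1)t^{2H}$ be the mean area of the set $B([0,t])$. It is finite, and it is positive by Proposition \ref{finite} for example (a). Since $B([1,t])$ has mean area $\Sigma(t-1)$,
\begin{equation}\label{area}
\Sigma(t)-\Sigma(t-1)=\int_{\mathbb C}\PP\big(z+B\text{ has a zero in }[0,1]\text{ and none in }[1,t]\big)\,d^2z .
\end{equation}
Take $\lambda=0$, $R=0$ and $t=e^l$. In the derivation of (\ref{gen}), replace $v_0$ by the conditional probability of a zero in $[0,1]$. Since $P_01>0$ almost everywhere, $t^{-\Lambda(0)}$ times the integrand in (\ref{area}) converges. The limit is positive for a set of $z$ of positive area.

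To justify dominated convergence, let $j\ge0$ be the least integer with $e^{-Hj}|z|\le1$, and ignore the zeros in $[1,e^j]$. For $l\ge j$, the Cauchy-Schwarz inequality and (\ref{dyson}) bound the integrand by
\[
C\,\PP\big(\max_{[0,1]}|B|\ge|z|\big)^{1/2}e^{(l-j)\Lambda(0)},
\]
with $C$ independent of $z$. For $l<j$ the same bound is trivial, because $\Lambda(0)<0$. The probability has a Gaussian tail in $|z|$, while $e^{-j\Lambda(0)}$ grows like a power of $|z|$. So $t^{-\Lambda(0)}(\Sigma(t)-\Sigma(t-1))$ has a finite positive limit, and $\Lambda(0)=2H-1$. This agrees with the exponent used in the physics literature \cite{Lev}.

We have proved the following.

\begin{theorem}\label{main}
Let $B$ be planar RL or MvN fractional Brownian motion with $H\in(0,1)$, $H\ne1/2$, and let $|z|>R\ge0$. There are $\delta,c>0$ and analytic functions $\Lambda$ and $A$ on the disc $|\lambda|<\delta$ with the following properties. The function $A$ has no zeros. The function $\Lambda$ is even, does not depend on $z$ or $R$, and has $\sigma^2=\Lambda''(0)>0$. As $t\to\infty$:

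\noindent{\rm(i)} Uniformly for $|\lambda|<\delta$,
\[
\E[e^{\lambda n_t};\,\zeta>t]=t^{\Lambda(\lambda)}\big(A(\lambda)+O(t^{-c})\big).
\]
{\rm(ii)} Uniformly over integers $|n|\le c\ln t$, with $\lambda$ the small real solution of $\Lambda'(\lambda)=n/\ln t$,
\[
\PP(n_t=n\mid\zeta>t)=\frac{A(\lambda)}{A(0)}\ \frac{t^{\Lambda(\lambda)-\Lambda(0)}\,e^{-\lambda n}}{\sqrt{2\pi\Lambda''(\lambda)\ln t}}\ \Big(1+O\Big(\frac1{\ln t}\Big)\Big).
\]
{\rm(iii)} Conditionally on $\zeta>t$, the variable $\theta_t/\sqrt{\ln t}$ converges in law to a centered Gaussian of variance $4\pi^2\sigma^2$.

\noindent{\rm(iv)} $\Lambda(0)=0$ for $H>1/2$, and $\Lambda(0)<0$ for $H<1/2$. In the latter case $\Lambda(0)=2H-1$ for the MvN process.
\end{theorem}

\section{Discussion and Summary}

For $H>1/2$ and $R=0$ there is no absorption, and Theorem \ref{main} describes the free walker. For $H<1/2$ and $R=0$ the walker almost surely hits the center, by (i) and (iv), so its winding at large times is defined only on the surviving paths. In either case $\theta_t/\ln t$ tends to zero. By (ii), a winding number $n\approx x\ln t$ with small $x\neq0$ has conditional probability of order $t^{-I(x)}/\sqrt{\ln t}$, where
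\[
I(x)=\lambda x-\Lambda(\lambda)+\Lambda(0)=\frac{x^2}{2\sigma^2}+O(x^4),\qquad\Lambda'(\lambda)=x .
\]
Taking logarithms in (i) and using Cauchy's estimates, we also get all the cumulants. The $k$th conditional cumulant of $n_t$ is $\Lambda^{(k)}(0)\ln t+(\ln A)^{(k)}(0)+O(t^{-c})$.

The disagreement with \cite{Raj} has a simple origin. The effective diffusion equation gives the correct law of $B(t)$ at each single time, and hence the law of the angle modulo $2\pi$. Solved with the angle unrestricted, however, it describes ordinary Brownian motion run with a clock proportional to $t^{2H}$. The Cauchy law is Spitzer's theorem for that process. It comes from rare, very close approaches to the center, and Proposition \ref{finite} shows that for $H\neq1/2$ these produce only exponential tails. For $H>1/2$ close approaches are too rare, and for $H<1/2$ they usually end in absorption. For the same reason the radius of the obstacle affects only the amplitude $A$.

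Several questions remain. We have characterized $\Lambda$ as the logarithm of a leading eigenvalue, but we have no closed form for it. For MvN with $H>1/2$, the calculation of \cite{LEH} gives the value $2\int_0^\infty\mathcal C'^2/(1-\mathcal C^2)\,d\tau$ for $4\pi^2\sigma^2$; we have not used or rederived it. We know of no such formula for the surviving paths when $H<1/2$. Our estimates are not uniform as $H\to1/2$, and they do not cover large values of $|n|/\ln t$, where the radius may enter the exponent. Paths with glued end points \cite{GF} would also be of interest.

In summary, we have found the large time winding number distribution of FBM around a point or an absorbing disc for all $H\neq1/2$. It is Gaussian on the scale $\sqrt{\ln t}$. On the scale $\ln t$, near the center of the distribution, its probabilities decay as powers of $t$ with an analytic exponent that does not depend on the size of the obstacle.

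\end{document}
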